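# Anomalous Dissipation for Navier–Stokes Flows Driven by a Fixed Analytic Force on a Closed Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a closed, locally homogeneous manifold of dimension seven, we study the long-time behavior of the forced incompressible Navier–Stokes equations as the viscosity tends to zero. In particular, we give a rigorous example of the zeroth law of turbulence in which the force is real analytic and independent of both time and viscosity. It is shown that the solutions issuing from one fixed initial velocity are smooth and uniformly bounded for all time, while their mean energy dissipation rate is bounded below independently of the viscosity.

**Contents.** 1. Introduction · 2. Setup and Preliminaries · 3. The Initial Data and the Continuity Argument · 4. Pointwise Estimates · 5. Short-Time Estimates · 6. Long-Time Estimates · 7. Behavior in Dimension Three · A. Analytic Facts · B. Constants

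## 1. Introduction

A time-dependent vector field $V$ on a closed Riemannian manifold $(M,g)$ solves the Navier–Stokes equations with viscosity $\nu>0$ and force $f$ if
$$\partial_tV+\nabla_VV+\nabla p+\nu\mathbf AV=f,\qquad \operatorname{div}V=0. \tag{1.1}$$
Here $\mathbf A=\Delta_H-\gamma\,\mathrm{Ric}$, and $\Delta_H\ge0$ is the Hodge Laplacian. The values $\gamma=0,1,2$ give the Hodge, Bochner and deformation Laplacians respectively [EM70, CCD17]. We allow all three.

Write $\langle\cdot\rangle$ for a long-time average, and set
$$U^2=\big\langle\|V\|_{L^2}^2\big\rangle,\qquad \mathcal E=\big\langle\nu\|\nabla V\|_{L^2}^2\big\rangle .$$
The *zeroth law of turbulence*, on which Kolmogorov's theory rests (see [F95]), predicts that a fluid stirred at a fixed large scale has $\mathcal E\sim U^3$ as $\nu\searrow0$. On the torus, Doering and Foias [DF02] proved the upper bound $\mathcal E\lesssim U^3+\nu U^2$. The corresponding existence problem asks for a single smooth force, and solutions driven by it, such that
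$$\limsup_{\nu\searrow0}U<\infty\qquad\text{and}\qquad\liminf_{\nu\searrow0}\mathcal E>0. \tag{1.2}$$

Several constructions are available when the force may vary with $\nu$. Bruè and De Lellis [BD23] obtained anomalous dissipation on a finite time interval on $\mathbb T^3$, and this was extended to Onsager-critical regularity in [BCCDS24]. Johansson and Sorella [JS24] made the forces independent of time. Cheskidov [C23] treated long-time averages, using time-periodic forces that converge in $C_tL^2_x$. In all of these works the forces contain finer and finer scales as $\nu\searrow0$. The recent singular solutions with smooth forcing [O26, LR26] are constructed at fixed viscosity. For a fixed force, (1.2) is known in a dyadic model [CF09]. To our knowledge, it has not been established for (1.1) with a fixed smooth force and fixed initial data on any closed manifold.

Here, we construct such a manifold, force and initial velocity.

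**Theorem 1.1.** *There exist a closed, locally homogeneous Riemannian $7$-manifold $(M,g)$, real analytic divergence-free vector fields $f$ and $V_0$ on $M$, and constants $c,C,\nu_0>0$ with the following property. For every $\gamma\in\{0,1,2\}$ and every $0<\nu\le\nu_0$, the solution $V$ of (1.1) with $V(0)=V_0$ is smooth on $M\times[0,\infty)$, satisfies*
$$c\le|V|\le C\qquad\text{on }M\times[0,\infty),$$
*and*
$$\frac1T\int_{t_0}^{t_0+T}\nu\|\nabla V(t)\|_{L^2}^2\,dt\ \ge\ c\qquad\text{for all }t_0\ge0\text{ and }T\ge C\nu^{-1/2}.$$
*In particular, (1.2) holds.*

Taking products with flat tori gives examples in every dimension at least $7$. The proof also applies to all smooth data in a $C^0$-neighborhood of $V_0$ within a symmetry class, with $\nu_0$ depending on the data. If the data are allowed to depend on $\nu$, there is an explicit example in dimension three, which we record in section 7.

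The curvature of $M$ is essential to the construction, and we do not resolve the problem on the flat torus. Moreover, the dissipation in theorem 1.1 is carried by waves of amplitude $\sim1$ and wavelength $\sim\sqrt\nu$. We make no claim about an inertial range or about stability outside the symmetry class.

The mechanism has two antecedents. First, solvable geometry can amplify a field exponentially without shortening its wavelength. This is the basis of the dynamo of Arnold, Zeldovich, Ruzmaikin and Sokolov [AZRS81]. The resulting interaction is the "pump gate" of Tao [T18], who showed that every energy-conserving quadratic ODE embeds in the Euler equations on some manifold. Our manifold is the product of a circle with one of the solvmanifolds of Oeljeklaus and Toma [OT05].

Second, in an oscillating chemical medium whose frequency varies from point to point, a pacemaker emits waves that fill the medium. Formally, the phase of these waves obeys a viscous Hamilton–Jacobi equation [H81, K84]. See [KS07] for the existence of such patterns and [DSSS09] for the validity of phase equations on finite time intervals. We need a bound on the phase gradient that is uniform both in time and in the size of the domain, and this occupies most of the paper. We obtain it by comparing with the phase equation at successively smaller scales, in the spirit of Avellaneda and Lin [AL87].

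The paper is organized as follows. Section 2 defines the manifold and reduces (1.1) to a parabolic system in one space variable. Section 3 proves theorem 1.1 assuming three estimates, which are established in sections 4, 5 and 6. Section 7 contains the three-dimensional example. Appendix A collects facts about the phase equation, and appendix B gives the order in which the constants are chosen.

## 2. Setup and Preliminaries

### 2.1. The Manifold

Let $\mu_1,\mu_2\in\mathbb R$. For $a=(a_1,a_2)\in\mathbb R^2$, let $H(a)$ be the endomorphism of $\mathbb R\times\mathbb R\times\mathbb C$ given by
$$H(a)=\operatorname{diag}\big(a_1+a_2,\ \ -3a_1-a_2,\ \ a_1-i(\mu_1a_1+\mu_2a_2)\big).$$
Its real trace is zero. Hence the group
$$G=\mathbb R^2\ltimes(\mathbb R\times\mathbb R\times\mathbb C),\qquad a\text{ acting by }e^{H(a)},$$
is unimodular.

**Lemma 2.1.** *There exist $\mu_1,\mu_2$ such that $G$ has a cocompact lattice $\Gamma$ and*
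$$\mu_2\ne0,\qquad\alpha:=\mu_1-\mu_2>0 .$$

*Proof.* The field $\mathbb Q(2^{1/4})$ has two real embeddings $\iota_1,\iota_2$ and one pair of complex embeddings $\iota_3,\bar\iota_3$. Its ring of integers $\mathcal O$ embeds as a lattice in $\mathbb R\times\mathbb R\times\mathbb C$. If $\eta$ is the square of a unit, define $a(\eta)\in\mathbb R^2$ by
$$e^{a_1+a_2}=\iota_1(\eta),\qquad e^{-3a_1-a_2}=\iota_2(\eta).$$
By Dirichlet's unit theorem, $\eta\mapsto a(\eta)$ is an isomorphism onto a lattice $\Lambda\subset\mathbb R^2$. Since $\eta$ has norm one, $|\iota_3(\eta)|=e^{a_1}$.

Choose the linear form $\mu_1a_1+\mu_2a_2$ to agree with $-\arg\iota_3$ modulo $2\pi$ on a basis of $\Lambda$. Then $e^{H(a(\eta))}$ is multiplication by $\eta$, so $\Gamma=\Lambda\ltimes\mathcal O$ is a cocompact lattice. The permitted pairs $(\mu_1,\mu_2)$ form a coset of a lattice in $\mathbb R^2$, and so one of them satisfies the stated conditions. ∎

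Give $G$ the left-invariant metric induced by the standard inner product on $\mathfrak g=\mathbb R^2\times\mathbb R\times\mathbb R\times\mathbb C$. We let $M$ be the Riemannian product
$$M=(\mathbb R/2\pi\mathbb Z)\times(\Gamma\backslash G)$$
and denote the coordinate on the circle by $x$.

### 2.2. The Reduced System

A function $Z(x,t)\in\mathfrak g$ defines a vector field $V$ on $M$ that is tangent to the second factor. It is divergence-free because $G$ is unimodular.

For left-invariant fields, Koszul's formula gives $(\nabla_ZZ)\cdot Y=[Y,Z]\cdot Z$. Write $Z=(a,\xi)$ with $a\in\mathbb R^2$. Then
$$(\nabla_ZZ)\cdot(a',\xi')=H(a')\xi\cdot\xi-H(a)^T\xi\cdot\xi' .$$

Next, $\mathbf A=\nabla^*\nabla+(1-\gamma)\mathrm{Ric}$ and $M$ is a product, so
$$\mathbf AV=-Z_{xx}+DZ$$
for a constant symmetric endomorphism $D$ of $\mathfrak g$. The rotations of $\mathbb C$ and the reflections of the two real lines are isometric automorphisms of $\mathfrak g$, so they commute with $D$. Hence $D$ preserves $\mathbb R^2$ and acts by a real scalar on each of the other three summands.

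We may therefore take the component along the second real line to be zero. Write the remaining components as
$$Z=(w,v,b,\psi),\qquad(w,v)\in\mathbb R^2,\quad b\in\mathbb R,\quad\psi\in\mathbb C .$$
For a small constant $\delta>0$, independent of $\nu$, we choose the force
$$f=(2,\,1,\,\beta(x),\,0),\qquad\beta(x)=1+\delta\cos x .$$
Then $V$ solves (1.1) with $p=0$ if and only if
$$
\begin{aligned}
w_t-\nu w_{xx}&=2-b^2-|\psi|^2-\nu(DZ)_w,\\
v_t-\nu v_{xx}&=1-b^2-\nu(DZ)_v,\\
b_t-\nu b_{xx}&=(w+v)b+\beta-\nu(DZ)_b,\\
\psi_t-\nu\psi_{xx}&=\big(w+i(\mu_1w+\mu_2v)\big)\psi-\nu(DZ)_\psi .
\end{aligned}\tag{2.1}
$$
A smooth solution of this semilinear system can be continued for as long as it stays bounded. By the uniqueness of smooth solutions of (1.1), it suffices to study (2.1).

### 2.3. Special Solutions

When $\nu=0$, the system (2.1) has the solution
$$Z=\big(0,\,-\beta,\,1,\,e^{-i\mu_2\beta t}\big),$$
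on which the force does no work. Its frequency depends on $x$, so its phase gradient grows linearly in time.

If instead $\beta$ is frozen to a constant and $D$ is omitted, there are the plane waves
$$Z=\big(\nu n^2,\ -\beta-\nu n^2,\ 1,\ e^{inx+i(\alpha\nu n^2-\mu_2\beta)t}\big).$$
These dissipate energy at rate $\nu n^2$. Since $\alpha\neq0$, a wavenumber $n\sim\nu^{-1/2}$ can compensate for the variation of $\beta$. This suggests that the phase gradient grows until it reaches size $\nu^{-1/2}$ and then remains of that size.

### 2.4. Rescaled Coordinates

Set
$$\varepsilon=\sqrt{\nu/\delta},\qquad y=x/\varepsilon,\qquad s=\delta t,\qquad\omega(y)=-\mu_2\cos(\varepsilon y).$$
All functions are regarded as $2\pi/\varepsilon$-periodic functions of $y\in\mathbb R$. As long as $\psi$ is nonvanishing with winding number zero, define $u=(u_1,u_2,u_3,u_4)$ and $\varphi$ by
$$w=\delta u_1,\quad v=-\beta+\delta u_2,\quad b=1+\delta u_3,\quad\psi=\exp(\delta u_4+i\varphi-i\mu_2t).$$
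Let $e_1,\dots,e_4$ be the standard basis of $\mathbb R^4$. Then (2.1) becomes
$$\delta(u_s-u_{yy})=Lu-\varphi_y^2e_4+\delta N(u)+\delta^2u_{4,y}^2e_4+\varepsilon^2E,\tag{2.2}$$
$$\varphi_s-\varphi_{yy}=\omega+\mu_1u_1+\mu_2u_2+2\delta u_{4,y}\varphi_y,\tag{2.3}$$
where
$$
\begin{aligned}
Lu&=\big(-2u_3-2u_4,\ \ -2u_3,\ \ u_1+u_2-\beta u_3,\ \ u_1\big),\\
N(u)&=\big(-u_3^2-\delta^{-2}(e^{2\delta u_4}-1-2\delta u_4),\ \ -u_3^2,\ \ (u_1+u_2)u_3,\ \ 0\big).
\end{aligned}
$$
The term $E$ collects the contributions of $D$ and $\beta_{xx}$. If $\delta|u|\le1$, then $|E|\le C$ and $|N(u)|\le C|u|^2$.

The plane waves are reflected in the identities
$$L(e_1-e_2)=e_4,\qquad N\big(u+\theta(e_1-e_2)\big)=N(u)\quad\text{for all }\theta\in\mathbb R.\tag{2.4}$$

Let $L_0$ denote $L$ with $\beta$ replaced by $1$. Its characteristic polynomial is
$$\lambda^4+\lambda^3+6\lambda^2+2\lambda+4,$$
whose roots have negative real part by the Routh–Hurwitz criterion. Thus $|e^{sL_0}|\le Ce^{-cs}$ for $s\geq0$. Moreover, there is a positive definite quadratic form $Q$ such that, for small $\delta$,
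$$2Q(z,Lz)\le-|z|^2\qquad\text{for all }z\in\mathbb R^4.\tag{2.5}$$

Finally, we remove the terms of (2.3) that are linear in $u$. Define
$$\ell=\big(0,\ \tfrac12\mu_2\beta,\ -\mu_2,\ -\alpha\big),\qquad\Phi=\varphi+\delta\,\ell\cdot u .$$
A direct computation gives $\ell\cdot Lu=-\mu_1u_1-\mu_2u_2$. It follows that
$$\Phi_s-\Phi_{yy}=\alpha\varphi_y^2+\omega+2\delta u_{4,y}\varphi_y+\delta\,\ell\cdot N(u)-\alpha\delta^2u_{4,y}^2+E_1,\tag{2.6}$$
where
$$E_1=\varepsilon^2\ell\cdot E-2\delta\,\ell_y\cdot u_y-\delta\,\ell_{yy}\cdot u .$$
Note that $|\ell_y|+|\ell_{yy}|\le C\delta\varepsilon$.

## 3. The Initial Data and the Continuity Argument

We first sketch the argument. To leading order, (2.6) is the *phase equation*
$$\Theta_s=\Theta_{yy}+\alpha\Theta_y^2+\omega.\tag{3.1}$$
If $\Phi_y$ stays bounded, then all points of the circle have the same mean frequency. Since $\omega$ is not constant, $\Phi_y^2$ must then be of order one on average. This is the lower bound on the dissipation.

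The difficulty is to bound $\Phi_y$. The error in (3.1) is small in $\delta$, but $\delta$ is fixed while the period $2\pi/\varepsilon$ and the time tend to infinity. We show that the error accumulates only logarithmically in time. As a result, a Lipschitz bound for $\Phi$ at one scale implies almost the same bound at a smaller scale, and we iterate this down to scales of order one.

### 3.1. The Initial Data and the Main Estimates

We allow any smooth initial data $Z_0(x)$, independent of $\nu$, such that
$$\sup_x|Z_0(x)-(0,-1,1,1)|\le\delta .$$
For theorem 1.1 we take $V_0$ to be the constant field $(0,-1,1,1)$. If $\varepsilon$ is small depending on $\delta$ and $Z_0$, then
$$|u|\le4,\qquad|u_y|\le1,\qquad|\varphi_y|\le1,\qquad|\Phi_y|\le2\qquad\text{at }s=0.\tag{3.2}$$

Let $C_0$ be the constant of lemma A.1, and set
$$\lambda_0=\max\big(2+|\mu_2|,\ 4\pi C_0\big),\qquad K=\lambda_0+3 .$$
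We write $A\lesssim B$ or $A=O(B)$ for bounds whose constants may depend on $K$ and the manifold, but not on $\delta$, $\varepsilon$ or time. We always assume that $\delta$ is sufficiently small and that $\varepsilon\le\delta$.

**Definition 3.1.** A time $S>0$ is *admissible* if, for $0\le s\le S$, the solution of (2.1) is smooth, $\psi$ does not vanish, and $|\varphi_y|\le K$.

Let $S$ be admissible and $s_0\in[0,S]$. The *comparison solution starting at $s_0$* is the solution $\Theta$ of (3.1) with $\Theta(\cdot,s_0)=\Phi(\cdot,s_0)$. We write
$$\tau=s-s_0,\qquad k=\Theta_y,\qquad\Psi=\Phi-\Theta .$$

The next three lemmas hold for $s\le S$ whenever $S$ is admissible. Their proofs are given in sections 4, 5 and 6 respectively.

**Lemma 3.2.** *We have*
$$|u|+\sqrt\delta\,|u_y|\lesssim1,\qquad|\Phi_y-\varphi_y|\lesssim\sqrt\delta,\qquad|E_1|\lesssim\varepsilon .$$
*Moreover,*
$$\Phi_s=\Phi_{yy}+\alpha\Phi_y^2+\omega+R,\qquad|R|\lesssim\sqrt\delta.\tag{3.3}$$

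**Lemma 3.3.** *For each $\tau_*\geq1$ there is a constant $C(K,\tau_*)$ such that, if $\varepsilon\le1/\tau_*$, then*
$$|\Psi|+|\Psi_y|\le C(K,\tau_*)\sqrt\delta\qquad\text{for }0\le\tau\le\tau_* .$$

**Lemma 3.4.** *There is a constant $C_1=C_1(K)$ such that*
$$|\Psi|\le C_1\big(1+\log_+\tau\big)\qquad\text{for }0\le\tau\le1/\varepsilon .$$

### 3.2. The Iteration over Scales

Fix an admissible $S$.

**Definition 3.5.** We say that $\mathcal P[\lambda,\sigma]$ holds if
$$|\Phi(y',s)-\Phi(y,s)|\le\lambda|y'-y|+\sigma\qquad\text{for all }y,y'\in\mathbb R\text{ and }s\in[0,S].$$

**Lemma 3.6.** *$\mathcal P\big[\lambda_0,\ 2C_1(1+\log(1/\varepsilon))\big]$ holds.*

*Proof.* Given $s$, use the comparison solution starting at $s_0=\max(0,s-1/\varepsilon)$.

If $s_0=0$, then $|k|\le2+|\mu_2|$ by (3.2) and lemma A.1(1). Otherwise $\tau=1/\varepsilon$, and lemma A.1(2) gives $k_y\ge-2C_0\varepsilon$. Since $k$ has period $2\pi/\varepsilon$ and mean zero, it follows that $|k|\le4\pi C_0$.

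In both cases $\Theta(\cdot,s)$ is $\lambda_0$-Lipschitz, and lemma 3.4 completes the proof. ∎

**Lemma 3.7.** *Let $C_2=|\mu_2|+1+C_0$. Suppose that $\mathcal P[\lambda,\sigma]$ holds with $\lambda\ge\lambda_0$ and $1\le\sigma\le\varepsilon^{-1/4}$. Then, for each $s\le S$, the comparison solution starting at $s_0=\max(0,s-\sigma^3)$ satisfies*
$$|k(\cdot,s)|\le\lambda+C_2/\sigma .$$
*Consequently, $\mathcal P\big[\lambda+C_2/\sigma,\ 2C_1(1+3\log\sigma)\big]$ holds.*

*Proof.* If $s_0=0$, then $|k|\le\lambda_0$ as before. Otherwise $\tau=\sigma^3$, and $\varepsilon\tau\le1/\sigma$. At time $s$, lemma A.1 gives
$$\Theta(y\pm d)-\Theta(y)\le\Big(\lambda+\frac{|\mu_2|}{\sigma}\Big)d+\sigma\quad\text{for all }d>0,\qquad\Theta_{yy}\ge-\frac{2C_0}{\sigma^3}.$$
By Taylor's theorem, the second inequality implies
$$\Theta(y\pm d)-\Theta(y)\ge\pm k(y)\,d-C_0\sigma^{-3}d^2 .$$
Taking $d=\sigma^2$ yields the bound on $k$. The last assertion then follows from lemma 3.4. ∎

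**Proposition 3.8.** *If $\delta$ is sufficiently small, and $\varepsilon$ is sufficiently small depending on $\delta$ and $Z_0$, then every $S>0$ is admissible.*

*Proof.* We first show that $|\varphi_y|\le K-1$ on $[0,S]$ whenever $S$ is admissible.

Choose $\sigma_*\ge2C_2$, depending only on $K$, such that
$$2C_1\big(1+4\log(2\sigma)\big)\le\sigma/2\qquad\text{for all }\sigma\ge\sigma_* .$$
Set $\sigma_j=2^j\sigma_*$. Assume $\varepsilon\le\sigma_*^{-4}$, and let $J\ge0$ be the largest integer with $\sigma_J\le\varepsilon^{-1/4}$. Then $1/\varepsilon\le(2\sigma_J)^4$, so lemma 3.6 gives $\mathcal P[\lambda_0,\sigma_J]$.

By lemma 3.7, for $1\le j\le J$ and $\lambda\ge\lambda_0$,
$$\mathcal P[\lambda,\sigma_j]\quad\Longrightarrow\quad\mathcal P[\lambda+C_2/\sigma_j,\ \sigma_{j-1}].$$
Summing the geometric series, we obtain $\mathcal P[\lambda_0+C_2/\sigma_*,\ \sigma_*]$.

Now apply lemma 3.7 once more with $\sigma=\sigma_*$. For each $s\le S$, the comparison solution starting at $\max(0,s-\sigma_*^3)$ satisfies
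$$|k(\cdot,s)|\le\lambda_0+2C_2/\sigma_*\le\lambda_0+1 .$$
Lemma 3.2, together with lemma 3.3 for $\tau_*=\sigma_*^3$, then gives
$$|\varphi_y|\le\lambda_0+1+O(\sqrt\delta)\le K-1 .$$

To conclude, note that small times are admissible by (3.2). Suppose that the supremum $S_*$ of the admissible times is finite. By lemma 3.2, $Z$ is bounded and $|\psi|\ge1/2$ for $s<S_*$. Hence the solution extends smoothly past $S_*$ with $\psi\ne0$. Since $|\varphi_y|\le K-1$ at $s=S_*$, some time larger than $S_*$ is admissible, which is a contradiction. ∎

*Proof (of theorem 1.1).* Fix $\delta$ small enough for proposition 3.8 and for the inequalities below, and let $\nu=\delta\varepsilon^2$ be small. By proposition 3.8 and lemma 3.2, the solution is global and smooth, and
$$|w|+|v+1|+|b-1|+\big||\psi|-1\big|\lesssim\delta .$$
This proves the pointwise bounds on $V$, and it also gives $|\psi|^2\ge1/2$.

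Let a bar denote the mean over one period in $y$, and set $\chi=\operatorname{sgn}(\mu_2)\cos(\varepsilon y)$. Then $\overline{\chi\omega}=-|\mu_2|/2$, so (3.3) yields
$$\frac d{ds}\overline{\chi\Phi}=-\overline{\chi_y\Phi_y}+\alpha\,\overline{\chi\Phi_y^2}-\frac{|\mu_2|}2+\overline{\chi R}\ \le\ \alpha\,\overline{\varphi_y^2}-\frac{|\mu_2|}3 .$$
Here we used $\chi\le1$, $|\chi_y|\le\varepsilon$, and lemma 3.2.

Since $\overline\chi=0$ and $|\Phi_y|\le K+1$, we have $|\overline{\chi\Phi}|\lesssim1/\varepsilon$ at all times. Therefore the average of $\overline{\varphi_y^2}$ over any $s$-interval of length at least $C'/\varepsilon$ is at least $|\mu_2|/(4\alpha)$, for a suitable constant $C'$.

In the original variables, such an interval has length at least $C'(\delta\nu)^{-1/2}$, and
$$\nu|\nabla V|^2\ \ge\ \nu|\psi_x|^2\ \ge\ \delta|\psi|^2\varphi_y^2\ \ge\ \tfrac12\delta\varphi_y^2 .$$
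Hence the time average of $\nu\|\nabla V\|_{L^2}^2$ over the interval is at least
$$\frac{\delta|\mu_2|}{8\alpha}\operatorname{Vol}(M),$$
which is independent of $\nu$. ∎

**Remark 3.9.** The dissipation term in the energy identity for (1.1) is $\nu\int_M g(\mathbf AV,V)$. It differs from $\nu\|\nabla V\|_{L^2}^2$ by $O(\nu)$ because $V$ is bounded, so it obeys the same lower bound with a smaller constant.

**Remark 3.10.** Differentiating (2.1) and using the bound on $Z$ shows that $|Z_x|\le Ce^{Ct}$, uniformly in $\nu$. Thus the dissipation on any fixed time interval tends to zero with $\nu$. The limits $T\nearrow\infty$ and $\nu\searrow0$ therefore do not commute, and the anomaly involves no finite-time singularity.

## 4. Pointwise Estimates

*Proof (of lemma 3.2).* Write (2.2) as
$$u_s=u_{yy}+\delta^{-1}L_0u+\delta^{-1}F,$$
where
$$F=(L-L_0)u-\varphi_y^2e_4+\delta N(u)+\delta^2u_{4,y}^2e_4+\varepsilon^2E .$$
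Define
$$\mathcal M(s)=\sup_{\mathbb R\times[0,s]}\big(|u|+\sqrt\delta\,|u_y|\big).$$
As long as $\delta\mathcal M\le1$, we have
$$|F|\le K^2+1+C\delta(\mathcal M+\mathcal M^2).$$

The matrix $L_0$ is constant, so the linear semigroup is $e^{sL_0/\delta}e^{s\partial_y^2}$. Its norm on $L^\infty$ is at most $Ce^{-cs/\delta}$, and the norm of its $y$-derivative is at most $Cs^{-1/2}e^{-cs/\delta}$. Observe that
$$\delta^{-1}\int_0^\infty\big(1+\sqrt{\delta/s}\,\big)e^{-cs/\delta}\,ds$$
is finite and independent of $\delta$. Duhamel's formula and (3.2) therefore give
$$\mathcal M\le C\big(1+K^2+\delta\mathcal M+\delta\mathcal M^2\big).$$
Since $\mathcal M$ is continuous and $\mathcal M(0)\le5$, it follows that $\mathcal M\lesssim1$ for small $\delta$.

Consequently,
$$|\Phi_y-\varphi_y|=\delta\,|(\ell\cdot u)_y|\lesssim\sqrt\delta\qquad\text{and}\qquad|E_1|\lesssim\varepsilon .$$
Substituting these bounds into (2.6) gives (3.3). ∎

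## 5. Short-Time Estimates

By lemma 3.2, $|\Phi_y|\le K+1$. Parts (1) and (3) of lemma A.1 then show that every comparison solution satisfies
$$|k|\le K+1+|\mu_2|\quad\text{for }0\le\tau\le1/\varepsilon,\qquad|k_y|\lesssim1\quad\text{for }1\le\tau\le1/\varepsilon.\tag{5.1}$$

*Proof (of lemma 3.3).* Subtracting (3.1) from (3.3), we find
$$\Psi_s=\Psi_{yy}+\alpha(\Phi_y+k)\Psi_y+R,\qquad\Psi|_{\tau=0}=0 .$$
The maximum principle gives $|\Psi|\lesssim\sqrt\delta\,\tau$. The drift is bounded by (5.1), so Duhamel's formula gives
$$\|\Psi_y(\tau)\|_\infty\lesssim\int_0^\tau(\tau-\tau')^{-1/2}\big(\|\Psi_y(\tau')\|_\infty+\sqrt\delta\,\big)\,d\tau' .$$
Multiply by $e^{-\theta\tau}$ and take the supremum over $\tau\le\tau_*$. If $\theta=\theta(K)$ is large, the first term on the right is absorbed by the left side. Hence $\|\Psi_y\|_\infty\lesssim e^{\theta\tau_*}\sqrt\delta$. ∎

## 6. Long-Time Estimates

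In this section we prove lemma 3.4. Lemma 3.3 covers $\tau\le1$, so we assume throughout that $1\le\tau\le1/\varepsilon$.

The error $R$ is not small in $\varepsilon$ near the viscous shocks of $k$. However, the drift in the equation for $\Psi$ is compressive there, and this compression dominates the error in an integral sense.

We measure the distance from the plane wave of wavenumber $k$ by
$$z=u-k^2(e_1-e_2).$$
We also set
$$\zeta=\varphi_y-k,\qquad r=|k_y|+\varepsilon,\qquad\mathcal D=\partial_s-\partial_y^2-2\alpha k\,\partial_y .$$
By lemma 3.2 and (5.1),
$$|k|+|\zeta|+|\Psi_y|+r+|z|+\sqrt\delta\,|z_y|\lesssim1.\tag{6.1}$$
Since $\Phi=\varphi+\delta\,\ell\cdot u$, we also have
$$\zeta=\Psi_y-\delta\,\ell\cdot z_y+O(\delta r).\tag{6.2}$$
In this section, the constants $c$ and $C$ may depend on $K$ but not on $\delta$, $\varepsilon$ or time.

**Lemma 6.1.** *For small $\delta$,*
$$\delta\,\mathcal D\,Q(z)\le-\tfrac12|z|^2-c\,\delta|z_y|^2+C\big(\Psi_y^2+\delta r\big).$$

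*Proof.* Differentiating (3.1) gives $k_s=k_{yy}+2\alpha kk_y+\omega_y$. Hence
$$(\partial_s-\partial_y^2)k^2=4\alpha k^2k_y+2k\omega_y-2k_y^2=O(r).$$
Using (2.2), (2.4) and $\varepsilon^2\le\delta r$, we obtain
$$\delta(z_s-z_{yy})=Lz-(2k\zeta+\zeta^2)e_4+\delta N(z)+\delta^2z_{4,y}^2e_4+O(\delta r).$$
By (6.1) and (6.2), it follows that
$$\delta\,\mathcal Dz=Lz+O\big(|\Psi_y|+\delta|z_y|+\delta|z|+\delta r\big).$$
Now $\mathcal DQ(z)=2Q(z,\mathcal Dz)-2Q(z_y)$. Therefore (2.5) yields
$$\delta\,\mathcal DQ(z)\le-|z|^2-2\delta Q(z_y)+C|z|\big(|\Psi_y|+\delta|z_y|+\delta|z|+\delta r\big).$$
By Young's inequality and (6.1), the last term is at most
$$\tfrac12|z|^2+C\big(\Psi_y^2+\delta^2|z_y|^2+\delta r\big).$$
For small $\delta$, the term $C\delta^2|z_y|^2$ is absorbed by $-2\delta Q(z_y)$. ∎

**Lemma 6.2.** *Let $m=2\delta k\,(z_4-\alpha\,\ell\cdot z)$. Then $|m|\lesssim\delta|z|$, and*
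$$|\mathcal D\Psi-m_y|\lesssim\Psi_y^2+\delta|z|^2+\delta^2|z_y|^2+\delta|k_y|+\varepsilon .$$

*Proof.* The bound on $m$ is immediate. Subtract (3.1) from (2.6), and use $u_4=z_4$ and $N(u)=N(z)$. This gives
$$\mathcal D\Psi=2\alpha k(\zeta-\Psi_y)+2\delta kz_{4,y}+\alpha\zeta^2+2\delta\zeta z_{4,y}+O\big(\delta|z|^2+\delta^2|z_y|^2+\varepsilon\big).$$
By (6.2), the first two terms on the right sum to
$$2\delta k\,(z_{4,y}-\alpha\,\ell\cdot z_y)+O(\delta r)=m_y+O(\delta r).$$
Again by (6.2), the next two terms are $O\big(\Psi_y^2+\delta^2|z_y|^2+\delta r\big)$. ∎

**Lemma 6.3.** *There is a constant $\kappa=\kappa(K)\ge1$ such that, for small $\delta$ and either choice of sign, the function*
$$W=\exp\big(\kappa\,\Xi\big),\qquad\Xi=\pm\Psi+\delta^{3/2}Q(z),$$
*satisfies*
$$\mathcal DW\le\pm\kappa(mW)_y+C\big(\delta|k_y|+\varepsilon\big)W .$$

*Proof.* Multiply the inequality of lemma 6.1 by $\sqrt\delta$ and combine it with lemma 6.2. For small $\delta$, we obtain
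$$\mathcal D\Xi\le\pm m_y+C\Psi_y^2+C\big(\delta|k_y|+\varepsilon\big)-\tfrac14\sqrt\delta\,|z|^2-\tfrac c2\,\delta^{3/2}|z_y|^2 .$$
By (6.1),
$$\Psi_y^2\le2\,\Xi_y^2+C\delta^3|z_y|^2 .$$
Thus there is a constant $C_3=C_3(K)$ such that, for small $\delta$,
$$\mathcal D\Xi\le\pm m_y+C_3\,\Xi_y^2+C_3\big(\delta|k_y|+\varepsilon\big)-\tfrac14\sqrt\delta\,|z|^2 .$$

Take $\kappa=C_3+1$. We have
$$\mathcal DW=\kappa W\big(\mathcal D\Xi-\kappa\,\Xi_y^2\big)\qquad\text{and}\qquad Wm_y=(mW)_y-\kappa m\,\Xi_yW .$$
It follows that
$$\mathcal DW\le\pm\kappa(mW)_y+\kappa W\Big(\kappa|m||\Xi_y|-\Xi_y^2-\tfrac14\sqrt\delta\,|z|^2\Big)+\kappa C_3\big(\delta|k_y|+\varepsilon\big)W .$$
Since $|m|\lesssim\delta|z|$, the middle term is nonpositive for small $\delta$. ∎

*Proof (of lemma 3.4).* Fix $y_0\in\mathbb R$ and $\tau_1\in[1,1/\varepsilon]$ with $s_0+\tau_1\le S$. Define
$$h(y)=\operatorname{sech}\Big(\frac{y-y_0}{\tau_1}\Big),\qquad I(\tau)=\int_{\mathbb R}hW\,dy .$$
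Note that $|h_y|\le h/\tau_1$ and $|h_{yy}|\le h/\tau_1$. Integrating the inequality of lemma 6.3 against $h$ gives
$$I'\le\int_{\mathbb R}W\big(h_{yy}-2\alpha kh_y\mp\kappa mh_y\big)\,dy+\int_{\mathbb R}hW\big(-2\alpha k_y+C\delta|k_y|+C\varepsilon\big)\,dy .$$

The first integral is at most $CI/\tau_1$. For the second, take $\delta$ so small that $C\delta\le2\alpha$. Then lemma A.1(2) implies
$$-2\alpha k_y+C\delta|k_y|\ \le\ 4\alpha\max(-k_y,0)\ \le\ 4\alpha C_0\Big(\frac1\tau+\varepsilon\Big).$$
For $1\le\tau\le\tau_1$ we have $\varepsilon\le1/\tau_1\le1/\tau$. Hence $I'\le CI/\tau$ on this interval.

By lemma 3.3 and (6.1), $W\lesssim1$ at $\tau=1$, and so $I(1)\lesssim\tau_1$. Therefore
$$I(\tau_1)\lesssim\tau_1^{\,C+1}.$$
On the other hand, $\Xi\ge\pm\Psi$ and $|\Psi_y|\lesssim1$. Restricting the integral to $|y-y_0|\le1$, we find
$$I(\tau_1)\gtrsim\exp\big(\pm\kappa\Psi(y_0,s_0+\tau_1)\big).$$
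Taking logarithms for both signs proves the lemma. ∎

## 7. Behavior in Dimension Three

In theorem 1.1, the flow creates its small scales from fixed data. If the small scales are instead placed in the data, then (1.2) has an elementary realization on the manifold used in [AZRS81].

**Proposition 7.1.** *There is a closed Riemannian $3$-manifold with a real analytic, divergence-free, time-independent force $f$ such that the following holds. For each $\gamma\in\{0,1,2\}$ and all small $\nu$, equation (1.1) has a smooth time-periodic solution $V^\nu$ with $|V^\nu|\le2$ and*
$$\nu\|\nabla V^\nu(t)\|_{L^2}^2\longrightarrow\operatorname{Vol}(M)\qquad\text{as }\nu\searrow0,\text{ uniformly in }t .$$

*Proof.* Take a matrix in $SL_2(\mathbb Z)$ with eigenvalues $e^{\pm l}$, where $l>0$. Its mapping torus carries the Sol metric
$$dx^2+e^{2x}d\xi^2+e^{-2x}d\eta^2,\qquad x\in\mathbb R/l\mathbb Z .$$
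The unit vector fields $X=\partial_x$ and $Y=e^{-x}\partial_\xi$ are globally defined and divergence-free. They satisfy
$$\nabla_XX=\nabla_XY=0,\qquad\nabla_YX=Y,\qquad\nabla_YY=-X .$$
Moreover, $\mathrm{Ric}\,X=-2X$ and $\mathrm{Ric}\,Y=0$. For any function $a(x)$,
$$\mathbf AX=2\gamma X,\qquad\mathbf A(aY)=(a-a_{xx})Y .$$

Set $f=-X$ and $V=-qX+a(x,t)Y$, where $q$ is a constant. Then (1.1) reduces to
$$a_t-qa_x-qa+\nu(a-a_{xx})=0,\qquad p_x=a^2-1+2\gamma\nu q .$$
Choose $n\in(2\pi/l)\mathbb Z$ nearest to $\nu^{-1/2}$, and let
$$q=\nu(1+n^2),\qquad a=\sqrt{2-4\gamma\nu q}\,\cos\big(n(x+qt)\big).$$
The first equation holds. The right side of the second has mean zero in $x$, so it determines a periodic pressure.

As $\nu\searrow0$ we have $q\to1$, and so $|V|^2\le q^2+2\le4$. Finally,
$$\nu\int_M g(\mathbf AV,V)=q\operatorname{Vol}(M),$$
and the left side differs from $\nu\|\nabla V\|_{L^2}^2$ by $O(\nu)$. ∎

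## Appendix A. Analytic Facts

The Hopf–Cole substitution $\Theta\mapsto e^{\alpha\Theta}$ transforms (3.1) into a linear heat equation with a smooth bounded potential. Hence (3.1) has a global smooth solution for any smooth periodic initial data. The following properties are classical, and part (2) is a version of Oleinik's one-sided inequality.

**Lemma A.1.** *Let $\Theta$ be a smooth periodic solution of (3.1) for $\tau=s-s_0\ge0$, and let $k=\Theta_y$.*

1. *If $|\Theta(y+d)-\Theta(y)|\le\lambda|d|+\sigma$ for all $y,d$ at $\tau=0$, then for all $\tau\ge0$,*
$$|\Theta(y+d)-\Theta(y)|\le\big(\lambda+|\mu_2|\varepsilon\tau\big)|d|+\sigma .$$
2. *With $C_0=\max\big(1/(2\alpha),\sqrt{|\mu_2|/(2\alpha)}\,\big)$, we have*
$$k_y\ge-C_0\Big(\frac1\tau+\varepsilon\Big).$$
3. *If $|k|\le K'$ for $0\le\tau\le\tau_1$, then $|k_y|\le C(K')$ for $1\le\tau\le\tau_1$, uniformly in $\varepsilon\le1$.*

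*Proof.* (1) The difference $\Theta(\cdot+d)-\Theta$ solves a linear drift-diffusion equation with source $\omega(\cdot+d)-\omega$. This source is bounded by $|\mu_2|\varepsilon|d|$, so the claim follows from the maximum principle.

(2) The function $P=k_y$ satisfies
$$P_s=P_{yy}+2\alpha kP_y+2\alpha P^2+\omega_{yy},\qquad|\omega_{yy}|\le|\mu_2|\varepsilon^2 .$$
The function
$$-\frac1{2\alpha\tau}-\varepsilon\sqrt{\frac{|\mu_2|}{2\alpha}}$$
is a subsolution of this equation and tends to $-\infty$ as $\tau\searrow0$. The comparison principle gives the claim.

(3) The function $k$ solves $k_s-k_{yy}-2\alpha kk_y=\omega_y$. Regard this as a linear equation with bounded drift and bounded source. Interior $W^{2,1}_p$ estimates on unit parabolic cylinders, with $p>3$, then bound $k_y$ (see Chapter IV of [LSU68]). ∎

## Appendix B. Constants

The constants are chosen in the following order, and each depends only on its predecessors.

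- $\mu_1$, $\mu_2$ and $\alpha=\mu_1-\mu_2$ are fixed in lemma 2.1 and determine the manifold.
- $C_0$ is the constant in the one-sided bound of lemma A.1.
- $\lambda_0$, $K=\lambda_0+3$ and $C_2$ are explicit functions of $\mu_2$ and $C_0$.
- $C_3$, $\kappa$ and $C_1$ arise in section 6. They depend on $K$ and are uniform over all sufficiently small $\delta$.
- $\sigma_*$ is the scale at which the iteration in proposition 3.8 stops.
- $\delta\ll1$ is small depending on all of the above. It determines the force.
- $Z_0$ is the initial velocity.
- $\varepsilon\ll1$, or equivalently $\nu=\delta\varepsilon^2\ll1$, is small depending on all of the above.
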